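\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KP}{K^b(\mathcal{P})}
\newcommand{\KI}{K^b(\mathcal{I})}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title[Bounded Auslander-Reiten components]{Bounded Auslander-Reiten components in the derived category: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Scherotzke's classification of the bounded derived categories that have a bounded Auslander-Reiten component or a stable component of Dynkin tree class. A bounded component is divided into finite levels, and two consecutive levels form a tilting complex with hereditary endomorphism algebra. All Dynkin types are treated at once.
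\end{abstract}

\section{Introduction}
This paper concerns the Auslander-Reiten quiver of the bounded derived category $D^b(A)$, where $A$ is an indecomposable finite-dimensional algebra over an algebraically closed field $k$. The main result of Scherotzke \cite{S} is the equivalence of the following conditions.

\smallskip

1) Some stable Auslander-Reiten component is bounded.

2) Up to shift, $D^b(A)$ has only finitely many indecomposable objects.

3) Some stable component has a finite Dynkin diagram as its tree class.

\smallskip

\noindent When they hold, either $A$ is simple, or $A$ is derived equivalent to the path algebra of a Dynkin quiver $\Delta\neq A_1$ and the Auslander-Reiten quiver is $\Z\Delta$. We reprove all of this, together with the description of finite components. The separate result of \cite{S} on shift periodic complexes is neither used nor reproved.

The proof in \cite{S} relies on Auslander-Reiten sequences of complexes, on the classification of subadditive functions \cite{HPR}, and on a computation for each Dynkin type. The derived equivalence is then taken from the classification of discrete derived categories \cite{V,BGS}. Other proofs are known for parts of the theorem. Diveris, Purin and Webb \cite{DPW} deduce 2) from 3) briefly, and for more general triangulated categories. They use Coxeter transformations, the admissible automorphism groups of $\Z\Delta$ and the theory of locally finite categories of Xiao and Zhu \cite{XZ}. Chen, Ye and Zhang \cite{CYZ} obtain the derived equivalence from 2) by covering theory and the classification of representation-finite trivial extensions. Closest to our approach is the route through the structure theorem of \cite{XZ} (see also \cite{Am}): one first shows that the quiver is $\Z\Delta$, and then finds a tilting object in a copy of $\Delta$, as in \cite{Ha} and \cite[Example 3.3]{I}.

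We construct the tilting complex before the shape of the quiver is known. The vertices of a bounded component are sorted into levels by the signed lengths of the walks that reach them. A concavity argument shows that the levels are finite, and this forces them to be disjoint. Serre duality then shows that two consecutive levels form a tilting complex. In this way none of the structure theory just mentioned is needed. Beyond basic Auslander-Reiten theory we use the Harada-Sai lemma, Rickard's theorem, and the results of Gabriel and Happel on path algebras. Riedtmann's theorem serves only to define the tree class.

\smallskip

The second section states these results. In the third section we count homomorphisms along Auslander-Reiten triangles and deduce 1) from 3) by one summation by parts. The fourth section contains the construction of the tilting complex and the proof of the theorem.

Several ingredients are borrowed. Lemma \ref{mesh} is well known, see \cite[Section 2]{DPW}. Lemma \ref{path} and Theorems \ref{bounded} and \ref{finite} follow Auslander's proof of the first Brauer-Thrall conjecture \cite[VI.1]{ARS}, as adapted to complexes in \cite{S}. The function $d$ in Lemma \ref{levels} is that of \cite{XZ}, and its concavity is an elementary piece of the method of \cite{HPR}. The truncation argument in Theorem \ref{main} appears in \cite{CYZ} and \cite{S}. The simplification lies in Lemmas \ref{dynkin} and \ref{levels} and Theorem \ref{tilting}.

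\section{Preliminaries and Notation}
Modules are finite-dimensional left modules, and $\mathcal P$ and $\mathcal I$ are the categories of projective and of injective $A$-modules. The category $D^b(A)$ is Hom-finite and Krull-Schmidt, and we regard $\KP$ and $\KI$ as full subcategories of it. Isomorphic objects are identified, and we write
\[ [X,Y]:=\dim_k\Hom_{D^b(A)}(X,Y).\]
The Auslander-Reiten quiver has the indecomposable objects as vertices, with $\dim_k\operatorname{Irr}(X,Y)$ arrows from $X$ to $Y$. A component is a connected component of this quiver.

\begin{theo}[{\cite[I.4]{H1}, \cite{H2}}]\label{AR}
The Nakayama functor induces an equivalence $\nu:\KP\to\KI$, and
\begin{equation}\label{serre}
[Z,X]=[X,\nu Z]\qquad\text{for } Z\in\KP,\ X\in D^b(A).
\end{equation}
An indecomposable object is the end of an Auslander-Reiten triangle if and only if it lies in $\KP$, and the start of one if and only if it lies in $\KI$. The triangle ending in $Z$ has the form
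\[\tau Z\to E\to Z\to \nu Z,\qquad \tau=\nu[-1].\]
A map to $Z$ factors through $E\to Z$ if and only if it is not a retraction. The restrictions of $E\to Z$ to indecomposable summands are irreducible. The multiplicity of an indecomposable $Y$ in $E$ equals the number of arrows $Y\to Z$, and also the number of arrows $\tau Z\to Y$.
\end{theo}

A component is \emph{stable} if its vertices lie in both $\KP$ and $\KI$. In such a component every vertex meets only finitely many arrows.

Let $\Lambda$ be a component contained in $\KP$. There are two cases.

(a) If $\Lambda$ has no arrow, then $\Lambda=\{Z\}$ and $E=0$, so $\nu Z\cong Z$. We say that $\Lambda$ is $A_1$, and that it has tree class $A_1$.

(b) If $\Lambda$ has an arrow, then every vertex $Z$ is the end of an arrow, because an arrow $Z\to Y$ gives an arrow $\tau Y\to Z$. Hence there is a path of length two from $\tau Z$ to $Z$, and $\tau\Lambda\subseteq\Lambda$. If $\Lambda$ is stable, the dual argument shows that $\tau$ is an automorphism of $\Lambda$.

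Following \cite{Rie}, a stable component $\Lambda$ with an arrow has \emph{Dynkin tree class} $\Delta$ if it is a quotient of $\Z\Delta$ by an admissible group, where $\Delta$ is of type $A$, $D$ or $E$ and arrows are counted with multiplicity. We use only the projection $\pi:\Z\Delta\to\Lambda$. It is surjective and commutes with $\tau$, and the triangle ending in $\pi(z)$ has middle term $\bigoplus_{y\to z}\pi(y)$.

\smallskip

A complex of projectives is \emph{minimal} if its differentials map into the radical, and a complex of injectives is minimal if its differentials vanish on the socle. An object of $\KP$ or $\KI$ has a minimal representative, unique up to isomorphism of complexes. Every other representative is the sum of this one and a contractible complex \cite[Appendix B]{Kr}. In particular, the object is indecomposable if and only if its minimal representative is an indecomposable complex.

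\begin{defi}[\cite{S}]
For $Z\in\KP$ let $l_p(Z)$ be the total number of indecomposable summands in the terms of its minimal representative. Define $l_i$ on $\KI$ in the same way. A component is bounded if it is stable and $l_p$ and $l_i$ are bounded on it.
\end{defi}

Both functions are invariant under shift, and $l_p(Z)=l_i(\nu Z)=l_i(\tau Z)$. If $S$ is a simple module and $Z$ is a minimal complex of injectives, then $\Hom_A(S,Z)$ has zero differential. Therefore
\begin{equation}\label{li}
l_i(Z)=\sum_{S\text{ simple}}\ \sum_{j\in\Z}\,[S[j],Z].
\end{equation}

We need three more classical results.

\begin{lemma}[{Harada-Sai, \cite[VI.1]{ARS}}]\label{HS}
Any composition of $2^b-1$ non-isomorphisms between indecomposable modules of dimension at most $b$ is zero.
\end{lemma}
This applies also to bounded complexes and chain maps, since the complexes concentrated in a fixed finite interval are the modules over a finite-dimensional algebra.

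\begin{theo}[Rickard, \cite{Ric}]\label{rickard}
Let $T\in\KP$ satisfy $[T,T[j]]=0$ for all $j\neq0$, and suppose that $\add T$ generates $\KP$ as a triangulated category. Then $D^b(A)$ is triangle equivalent to $D^b(\End(T)^{op})$.
\end{theo}

\begin{theo}[{Gabriel \cite{G}, Happel \cite[I.5]{H1}}]\label{quiver}
Let $Q$ be a finite connected quiver without oriented cycles. Then $D^b(kQ)$ has finitely many indecomposable objects up to shift if and only if $Q$ is a Dynkin quiver. In that case its Auslander-Reiten quiver is $\Z Q$ if $Q\neq A_1$, and consists of countably infinitely many components $A_1$ if $Q=A_1$.
\end{theo}

\section{Auslander-Reiten triangles}
In this section we measure how far the function $[X,-]$ is from being additive on Auslander-Reiten triangles. We then apply the result in two derived categories at once.

\begin{lemma}\label{mesh}
Let $\tau Z\to E\to Z\to\nu Z$ be an Auslander-Reiten triangle and let $X$ be indecomposable. Then
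\[ [X,\tau Z]+[X,Z]-[X,E]=\delta_{X,Z}+\delta_{X[1],Z}.\]
\end{lemma}
\begin{proof}
The cokernel of $\Hom(X,E)\to\Hom(X,Z)$ is $\End(Z)/\rad\End(Z)=k$ if $X=Z$, and is zero otherwise. By the long exact sequence, the kernel of $\Hom(X,\tau Z)\to\Hom(X,E)$ is isomorphic to the cokernel of $\Hom(X[1],E)\to\Hom(X[1],Z)$. So it has dimension $\delta_{X[1],Z}$. The formula follows from exactness at $\Hom(X,E)$.
\end{proof}

\begin{lemma}\label{dynkin}
A stable component $\Lambda$ of Dynkin tree class is bounded.
\end{lemma}
\begin{proof}
We may assume that $\Lambda$ has an arrow. Let $\pi:\Z\Delta\to\Lambda$ be the projection. For a function $g$ on the vertices of $\Z\Delta$ put
\[\partial g(z):=g(\tau z)+g(z)-\sum_{y\to z}g(y).\]
Let $f:=l_i\circ\pi$. Summing Lemma \ref{mesh} over the shifts of the simple modules and using (\ref{li}), we get $\partial f\le 2$.

Now identify $\Z\Delta$ with the Auslander-Reiten quiver of $D^b(k\Delta)$. Fix a vertex $x$ and let $\varphi(z):=\dim_k\Hom_{D^b(k\Delta)}(x,z)$. The function $\varphi$ has finite support, since there are finitely many $z$ up to shift and $\varphi$ vanishes on almost all shifts of each. Lemma \ref{mesh}, applied to $k\Delta$, gives $\partial\varphi(z)=\delta_{x,z}+\delta_{x[1],z}$. The successors of a vertex $y$ are the predecessors of $\tau^{-1}y$, so changing the order of summation gives
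\[ f(\tau x)+f(\tau x[1])=\sum_y f(y)\,\partial\varphi(\tau^{-1}y)=\sum_z\varphi(z)\,\partial f(z)\le 2\sum_z\varphi(z).\]
The last sum does not change when $x$ is shifted, so it takes only finitely many values as $x$ varies. As $f\geq0$, it follows that $f$ is bounded. Thus $l_i$ and $l_p=l_i\circ\tau$ are bounded on $\Lambda$.
\end{proof}

\section{Finite and bounded components}
We first show that a bounded component with an arrow is the whole quiver. We then divide it into levels and read off a tilting complex.

\begin{lemma}\label{path}
Let $\Lambda$ be a bounded component. There is a number $N$ with the following property. If $X$ is indecomposable, $Z\in\Lambda$ and $f:X\to Z$ is non-zero, then there is a path of length less than $N$ from $X$ to $Z$. If $f$ is not an isomorphism, the path can be chosen of positive length.

In particular $X\in\Lambda$, and for given $Z$ there are only finitely many such $X$.
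\end{lemma}
\begin{proof}
The minimal projective representatives of the vertices of $\Lambda$ are indecomposable complexes of total dimension at most some $b$. Irreducible maps between them are represented by chain maps that are not isomorphisms. By Lemma \ref{HS}, any composition of $N:=2^b-1$ irreducible maps in $\Lambda$ is zero.

Consider non-zero compositions
\[X\stackrel{u}{\longrightarrow}Z_r\longrightarrow\cdots\longrightarrow Z_1\longrightarrow Z_0=Z\]
in which the $Z_j$ are indecomposable and all maps after $u$ are irreducible. The map $f$ is one with $r=0$, and always $r<N$. If $u$ is not an isomorphism, it factors through the middle term of the triangle ending in $Z_r$. Some indecomposable summand $Z_{r+1}$ of that middle term then gives a longer non-zero composition. Hence $u$ is an isomorphism when $r$ is maximal, and this maximal $r$ is positive if $f$ is not an isomorphism.
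\end{proof}

\begin{theo}[bounded components]\label{bounded}
Let $\Lambda$ be a bounded component. If $\Lambda$ has an arrow, it is the whole Auslander-Reiten quiver. Otherwise $A$ is simple.
\end{theo}
\begin{proof}
Let $\mathcal C$ be the union of the bounded components $\Lambda[j]$, $j\in\Z$. It is closed under $\nu$ by (a) and (b). Let $Z\in\mathcal C$ and let $X$ be indecomposable. If $[X,Z]\neq0$, or if $[Z,X]=[X,\nu Z]\neq0$, then $X\in\mathcal C$ by Lemma \ref{path}. Every indecomposable object receives a non-zero map from a shift of an indecomposable projective module. These modules are linked to each other by non-zero maps, as $A$ is indecomposable. So $\mathcal C$ contains all indecomposable objects.

Suppose that $\Lambda$ has an arrow, and let $Z\in\Lambda$. Then $\nu Z=\tau Z[1]\in\Lambda[1]$ and $[Z,\nu Z]\neq0$. Lemma \ref{path} gives $Z\in\Lambda[1]$, so $\Lambda=\Lambda[1]=\mathcal C$.

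If $\Lambda$ has no arrow, neither has $\mathcal C$. By Lemma \ref{path} every non-zero map between indecomposable objects is then an isomorphism. So there is only one indecomposable projective module, its endomorphism ring is $k$, and $A$ is a matrix algebra over $k$.
\end{proof}

\begin{theo}[finite components]\label{finite}
If a finite component $\Lambda$ is contained in $\KP$, then $\Lambda$ is $A_1$ and $A$ is simple.
\end{theo}
\begin{proof}
In case (a) the component is stable because $Z\cong\nu Z$. In case (b) it is stable because $\tau$ maps $\Lambda$ injectively, hence bijectively, to itself. So $\Lambda$ is bounded. It is not the whole quiver, since the shifts of a non-zero object are pairwise non-isomorphic. Now apply Theorem \ref{bounded}.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{levels}
Let $\Lambda$ be a bounded component with an arrow. Its vertex set is a disjoint union of finite sets $L_n$, $n\in\Z$, such that $\tau L_n=L_{n-2}$ and every arrow starting in $L_n$ ends in $L_{n+1}$.
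\end{lemma}
\begin{proof}
The signed length of a walk in $\Lambda$ is the number of arrows traversed forwards minus the number traversed backwards. Fix a vertex $O$, and let $L_n$ be the set of end points of the walks of signed length $n$ that start in $O$. These sets cover $\Lambda$. For an arrow $X\to Y$ we have $X\in L_n$ if and only if $Y\in L_{n+1}$. Hence $\tau L_n=L_{n-2}$ by (b).

\smallskip

\emph{The sets $L_n$ are finite.} Let $B$ be the bipartite graph whose two parts are a copy of $L_0$ and a copy of $L_1$, with $X\in L_0$ joined to $Y\in L_1$ if there is an arrow $X\to Y$. It suffices to show that $B$ is finite.

The graph $B$ is connected. To see this, send a pair $(Z,n)$ with $Z\in L_n$ to the vertex $\tau^{\lfloor n/2\rfloor}Z$, taken in the part $L_0$ for even $n$ and in the part $L_1$ for odd $n$. An arrow $X\to Y$ with $X\in L_n$ yields an edge between the images of $(X,n)$ and $(Y,n+1)$. This edge is $\tau^rX\to\tau^rY$ if $n=2r$, and $\tau^{r+1}Y\to\tau^rX$ if $n=2r+1$. So the walks that define $L_0$ and $L_1$ become walks in $B$ starting in $O\in L_0$.

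By Theorem \ref{bounded} we have $D^b(A)=\KP=\KI$, and $\tau$ is an autoequivalence of this category. Put
\[d(M):=\sum_{X\text{ indecomposable}}[X,M].\]
This is finite by Lemma \ref{path}, and $d(\tau M)=d(M)$. Summing Lemma \ref{mesh} over all $X$ gives
\[ d(E)=2d(Z)-2\]
whenever $E$ is the middle term of the triangle that ends or starts in $Z$.

Suppose that $B$ is infinite. As it is connected and locally finite, K\H{o}nig's lemma provides an infinite path $Z_0,Z_1,Z_2,\dots$ of distinct vertices of $B$. The vertices $Z_{j-1}$ and $Z_{j+1}$ lie in the same part, so they are non-isomorphic objects. Both are summands of the middle term of the triangle starting in $Z_j$ (if $Z_j$ is in the part $L_0$) or ending in $Z_j$ (if it is in the part $L_1$). Therefore
\[d(Z_{j-1})+d(Z_{j+1})\le 2d(Z_j)-2\qquad\text{for all }j\ge1.\]
The integers $d(Z_{j+1})-d(Z_j)$ thus decrease strictly, and $d(Z_j)$ is eventually negative. This is impossible.

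\smallskip

\emph{The sets $L_n$ are disjoint.} If $L_a$ meets $L_{a+c}$ for some $c>0$, there is a closed walk at $O$ of signed length $c$. Prefixing walks with it or with its inverse shows that $L_n=L_{n+c}$ for all $n$. Then $\Lambda=L_1\cup\dots\cup L_c$ is finite, although it contains all shifts of $O$.
\end{proof}

\begin{theo}\label{tilting}
If there is a bounded component $\Lambda$ with an arrow, then $A$ is derived equivalent to $kQ$ for a Dynkin quiver $Q\neq A_1$.
\end{theo}
\begin{proof}
Write $\ell(Z)=n$ for $Z\in L_n$. The shift is an automorphism of the connected quiver $\Lambda$, and $\ell$ increases by one along every arrow. So $h:=\ell(Z[1])-\ell(Z)$ does not depend on $Z$, and $\ell(\nu Z)=\ell(Z)+h-2$. Let $X$ and $Y$ be indecomposable. Since $[X,Y]=[Y,\nu X]$, Lemma \ref{path} gives
\begin{equation}\label{window}
[X,Y]\neq0\quad\Longrightarrow\quad 0\le\ell(Y)-\ell(X)\le h-2 .
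\end{equation}
Taking $X=Y$ we see that $h\ge2$.

Let $T$ be the direct sum of the objects in $L_0\cup L_1$, and let $X,Y\in L_0\cup L_1$. The number $\ell(Y[j])-\ell(X)$ is at least $h-1$ for $j>0$, and at most $1-h$ for $j<0$. So (\ref{window}) gives $[T,T[j]]=0$ for $j\ne0$. The Auslander-Reiten triangles show that a triangulated subcategory containing $L_n$ and $L_{n+1}$ also contains $L_{n-1}$ and $L_{n+2}$. Hence $\add T$ generates $D^b(A)=\KP$. By Theorem \ref{rickard}, $A$ is derived equivalent to $\End(T)^{op}$.

By Lemma \ref{path}, a non-zero non-isomorphism between indecomposable objects strictly increases $\ell$. So each indecomposable summand of $T$ has endomorphism ring $k$, and all non-zero maps between different summands go from $L_0$ to $L_1$. Thus $\End(T)^{op}$ is the path algebra of a quiver $Q$ in which each vertex is a source or a sink, the arrows being given by bases of the spaces $\Hom(X,Y)$ with $X\in L_0$ and $Y\in L_1$. This quiver contains the connected graph $B$ and has the same vertices, so it is connected and different from $A_1$.

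Finally, every indecomposable object has a shift in the finite set $L_1\cup\dots\cup L_h$. So $Q$ is a Dynkin quiver by Theorem \ref{quiver}.
\end{proof}

We can now prove the theorem of \cite{S}.

\begin{theo}\label{main}
The following conditions are equivalent.

(1) The Auslander-Reiten quiver of $D^b(A)$ has a bounded component.

(2) Up to shift, $D^b(A)$ has only finitely many indecomposable objects.

(3) Some stable component has finite Dynkin tree class.

(4) The algebra $A$ is derived equivalent to $k\Delta$ for a Dynkin quiver $\Delta$.

\noindent If they hold, then either $A$ is simple and the Auslander-Reiten quiver consists of countably infinitely many components $A_1$, or $\Delta\neq A_1$ and the Auslander-Reiten quiver is the single component $\Z\Delta$.
\end{theo}
\begin{proof}
(1) $\Longrightarrow$ (4). By Theorems \ref{bounded} and \ref{tilting}, either $A$ is simple and hence Morita equivalent to $k=kA_1$, or $A$ is derived equivalent to $k\Delta$ for a Dynkin quiver $\Delta\neq A_1$. In both cases Theorem \ref{quiver} gives the stated form of the Auslander-Reiten quiver.

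\smallskip

(4) $\Longrightarrow$ (2) and (4) $\Longrightarrow$ (3) follow from Theorem \ref{quiver}.

\smallskip

(3) $\Longrightarrow$ (1) is Lemma \ref{dynkin}.

\smallskip

(2) $\Longrightarrow$ (1). The functions $l_p$ and $l_i$ take only finitely many values on indecomposable objects. So it suffices to show that $A$ has finite global dimension, for then every component is stable.

Let $\cdots\to P_1\to P_0$ be the minimal projective resolution of a simple module, and suppose that $P_m\neq0$. The minimal complex $C=(P_m\to\cdots\to P_0)$ is indecomposable. Indeed, $P_0$ is indecomposable, so in a proper decomposition of $C$ one summand would vanish in degree $0$. Its last non-zero term would be a direct summand of some $P_j$, $j\geq1$, contained in the kernel of $P_j\to P_{j-1}$. But this kernel lies in $\rad P_j$. As $l_p(C)>m$, the possible values of $m$ are bounded, and the global dimension is finite.
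\end{proof}

\end{document}
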